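\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PW}{\mathrm{PW}}

\title[The Critical Density for Sampling with Derivatives]{The Critical Density for Sampling with Derivatives in Euclidean Space and on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that measuring all derivatives up to order $k$ divides the number of points needed for stable sampling of band--limited functions by $\binom{d+k}{d}$, on every compact Riemannian manifold of dimension $d$. Measuring the gradient alone divides it by $d$. Both factors are optimal, and the same densities are critical for interpolation. The proof rests on an exact description of the densities that allow stable multichannel sampling in $\R^d$, for piecewise continuous filters.
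\end{abstract}

\maketitle

\section{Introduction}

Shannon \cite{shannon} remarked that a band--limited signal can be recovered from half the usual number of sampling points if its derivative is recorded along with its value. The remark was made precise and extended to higher derivatives in \cite{JF,LA}, and Papoulis \cite{papoulis} replaced the derivatives by $r$ more general filters, each sampled at $1/r$ of the Nyquist rate. For derivatives on the real line even irregular sampling sets are well understood, see \cite{GRS}.

In several variables a function has
\[
r=\binom{d+k}{d}
\]
partial derivatives of order at most $k$, and one is led to the following question: \emph{is stable recovery possible at densities arbitrarily close to $1/r$ of the Nyquist density?} The study of this problem goes back to Petersen and Middleton \cite{PM}, who sampled values and gradients on a lattice; see also \cite{cheung}. A single lattice can reach the expected density only if the spectrum tiles space with multiplicity $r$, which a ball does not do when $d\geq2$. Adcock, Gataric and Hansen \cite{AGH} gave sufficient conditions for irregular sets in terms of the largest gap, but these do not reach the expected density either.

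A similar gap appears when several signals pass through several filters. Venkataramani and Bresler \cite{VB} extended Landau's necessary density condition \cite{landau} to a family of inequalities between the sampling rates of the outputs. To our knowledge it has remained open whether every choice of rates allowed by these inequalities can be approached.

The question makes sense on a compact Riemannian manifold $\M$ of dimension $d$. There the band--limited functions form the real vector space $E_L$ spanned by the eigenfunctions of the Laplacian with eigenvalue at most $L^2$. For point values, density conditions were found by Marzo \cite{marzo} on the sphere and by Ortega-Cerd\`a and Pridhnani \cite{OP} in general, and $(1+\eps)\dim E_L$ weighted samples always suffice by the theorem of Batson, Spielman and Srivastava \cite{BSS}. That theorem selects linear functionals one at a time. It cannot force the selected functionals to come in groups of $r$ based at the same point, so it gives no saving from derivatives.

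For $x\in\M$ write
\[
J_x^kf=\Big(L^{-i}\,D^i(f\circ\exp_x)(0)\Big)_{0\leq i\leq k}
\]
for the normalized jet of $f$, a vector in a Euclidean space of dimension $r$. We answer the question as follows.

\begin{theorem}[Main]\label{th:main}
Let $\M$ be a compact connected Riemannian manifold of dimension $d$ without boundary, let $k\geq0$, $r=\binom{d+k}{d}$ and $0<\eps<1$. There is a constant $C$ such that, for all large $L$, there are sets $Y_L\subset X_L\subset\M$, with mutual distances at least $(CL)^{-1}$ and
\[
(1-\eps)\frac{\dim E_L}{r}\leq \#Y_L\leq\#X_L\leq(1+\eps)\frac{\dim E_L}{r},
\]
that have the following properties.
\begin{enumerate}
\item For every $f\in E_L$,
\[
C^{-1}\|f\|_2^2\leq L^{-d}\sum_{x\in X_L}|J^k_xf|^2\leq C\|f\|_2^2 .
\]
\item For every family of jets $(a_y)_{y\in Y_L}$ there is $f\in E_L$ with $J^k_yf=a_y$ for all $y\in Y_L$ and
\[
\|f\|_2^2\leq CL^{-d}\sum_{y\in Y_L}|a_y|^2 .
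\]
\end{enumerate}
The same statement holds with $r=d$ if $J^k_xf$ is replaced by $\nabla f(x)$ and $\|f\|_2$ by $\|\nabla f\|_2$.
\end{theorem}

Counting dimensions shows that the factor $1/r$ cannot be improved in either part. The constant $C$ does not depend on $L$, but we obtain no explicit bound for it in terms of $\eps$.

In Section \ref{sec:euclid} we solve the Euclidean problem for general systems of filters (Theorem \ref{th:euclid}). This includes the sharpness of the inequalities of \cite{VB} for piecewise continuous filters and bounded spectra with boundary of measure zero. In Section \ref{sec:proof} we pass to manifolds.

\subsection{The problem in algebraic geometry}
Without the bounds, the corresponding question for polynomials is classical. Alexander and Hirschowitz proved that general double points impose the expected number of conditions, apart from a short list of exceptions \cite{AH1}, and that the same is true for bounded multiplicities once the degree is large \cite{AH2}. These results say that a matrix has maximal rank. Theorem \ref{th:main} says that, after changing the number of points by a fraction $\eps$, the analogous matrix can be given a condition number independent of the degree.

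Our algebraic step, Lemma \ref{lem:generic}, adapts a stationarity argument from the theory of secant varieties. It goes back to \AA dlandsvik \cite{adlandsvik} and was developed for varieties invariant under a group by Blomenhofer and Casarotti \cite{BC}.

\section{Multichannel Sampling}\label{sec:euclid}

\subsection{Notation and conventions}
We write $f(x)=\int\hat f(\xi)e^{2\pi ix\cdot\xi}d\xi$, and we call the support of $\hat f$ the spectrum of $f$. Lebesgue measure is denoted by $|\cdot|$, and norms without a subscript are $L^2$ norms. A set is \emph{separated} if its mutual distances are bounded below. It is \emph{periodic} if it is a finite union of cosets of $T\Z^d$ for some $T>0$, and its density is then the number of cosets divided by $T^d$.

We use freely the Plancherel--P\'olya inequality $\sum_{x\in X}|f(x)|^2\leq C\|f\|^2$, valid when $X$ is separated and the spectrum of $f$ lies in a fixed bounded set. For such $f$ and any $x\in\R^d$, Parseval's identity on the cube $Q=[0,1/T]^d$ gives
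\begin{equation}\label{eq:parseval}
\sum_{y\in x+T\Z^d}|f(y)|^2=T^{-d}\int_Q\Big|\sum_{e\in\Z^d}e^{2\pi ix\cdot e/T}\hat f(q+e/T)\Big|^2dq .
\end{equation}

\subsection{The region of admissible densities}
Let $\Omega\subset\R^d$ be a bounded open set with $|\partial\Omega|=0$, and let $V(\xi)\subset\C^p$ be a subspace that is constant on each component of $\Omega$. The space of signals is
\[
\PW=\{f\in L^2(\R^d;\C^p):\ \hat f=0\text{ a.e. outside }\Omega,\ \hat f(\xi)\in V(\xi)\text{ a.e. in }\Omega\}.
\]
Thus different components of $f$ may have different spectra.

There are $J$ types of sensors. A sensor of type $j$ is given by a bounded continuous matrix function $m_j:\Omega\to\C^{r_j\times p}$. Placed at $x$, it records the vector
\[
m_j(D)f(x)=\int_\Omega m_j(\xi)\hat f(\xi)e^{2\pi ix\cdot\xi}d\xi\in\C^{r_j}.
\]
Filters that are discontinuous on a closed null set are included, since that set can be removed from $\Omega$. We assume that, for some $c>0$,
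\begin{equation}\label{eq:elliptic}
\sum_j|m_j(\xi)v|^2\geq c|v|^2,\qquad \xi\in\Omega,\ v\in V(\xi).
\end{equation}
Without this condition $f$ cannot be stably recovered even from the whole functions $m_j(D)f$.

\begin{definition}
Separated sets $X_1,\dots,X_J\subset\R^d$ form a \emph{sampling system} if there is a constant $C$ such that
\[
\|f\|^2\leq C\sum_j\sum_{x\in X_j}|m_j(D)f(x)|^2,\qquad f\in\PW .
\]
\end{definition}

For a tuple $H=(H_1,\dots,H_J)$ of subspaces $H_j\subset\C^{r_j}$ put
\[
h_H(\xi)=\dim\{v\in V(\xi):\ m_j(\xi)v\in H_j\text{ for all }j\},\qquad \xi\in\Omega,
\]
and $h_H=0$ outside $\Omega$.

\begin{theorem}\label{th:euclid}
Under the above assumptions:
\begin{enumerate}
\item If $X_1,\dots,X_J$ form a sampling system, then for every $H$,
\[
\int h_H\leq\liminf_{R\to\infty}\ \inf_{z\in\R^d}\ \sum_j\frac{\#(X_j\cap B(z,R))}{|B(z,R)|}\dim H_j .
\]
\item Conversely, let $\rho_1,\dots,\rho_J\geq0$ satisfy
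\begin{equation}\label{eq:hall}
\int h_H\leq\sum_j\rho_j\dim H_j\qquad\text{for every }H.
\end{equation}
Then for every $\eps>0$ there is a sampling system in which $X_j$ is periodic and has density at most $\rho_j+\eps$.
\end{enumerate}
\end{theorem}

The proof of (2) uses three lemmas. The first is a finite--dimensional version of the theorem. As usual, a property holds for \emph{generic} points if it holds on a nonempty Zariski open set.

\begin{lemma}\label{lem:generic}
Let $E\subset\Z^d$ be finite, let $W=\bigoplus_{e\in E}W_e$ be a finite--dimensional complex vector space, and let $\mu_{j,e}:W_e\to\C^{r_j}$ be linear maps. For $t\in(\C^*)^d$ and $v\in W$ put
\[
A_j(t)v=\sum_{e\in E}t^e\mu_{j,e}v_e,
\]
and for a tuple $H$ put $W_H=\{v\in W:\mu_{j,e}v_e\in H_j\text{ for all }j,e\}$. Suppose that the positive integers $n_j$ satisfy
\begin{equation}\label{eq:finitehall}
\dim W_H\leq\sum_jn_j\dim H_j\qquad\text{for every }H,
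\end{equation}
and let $R=\sum_jr_j$. Then for generic points $z_{j,i}\in(\C^*)^d$, $1\leq i\leq n_j+R$, the map $v\mapsto(A_j(z_{j,i})v)_{j,i}$ is injective.
\end{lemma}

\begin{proof}
Say that a tuple $z=(z_{j,i})$ has level $\ell$ if it has $n_j+\ell$ entries of type $j$, for every $j$. Define
\[
N(z)=\bigcap_{j,i}\ker A_j(z_{j,i}),\qquad H_j(z)=A_j(1)N(z)\subset\C^{r_j},
\]
where $1$ is the identity of $(\C^*)^d$. The number $\dim H_j(z)$ is the difference of the ranks of two matrices whose entries are Laurent polynomials in $z$. It is therefore constant for generic $z$ of a given level. Let $s_\ell$ be the generic value of $\sum_j\dim H_j(z)$ at level $\ell$. Adding entries shrinks $N(z)$, so $R\geq s_0\geq s_1\geq\dots\geq0$. Hence $s_\ell=s_{\ell+1}$ for some $\ell\leq R$. We fix this $\ell$ and show that $N(z)=0$ for generic $z$ of level $\ell$, which is enough.

\emph{Step 1: the spaces $H_j(z)$ do not depend on generic $z$.} Let $z'$ be generic of level $\ell+1$, and let $z$ be any subtuple of level $\ell$. Then $H_j(z')\subset H_j(z)$ for all $j$, and the sums of the dimensions agree, so $H_j(z')=H_j(z)$. It follows that $H(z)$ does not change when one entry of a generic $z$ is replaced by a generic point. Replacing the entries one by one, we get $H(z)=H(w)$ for a generic pair $(z,w)$ of tuples of level $\ell$. After fixing a suitable $w$, we obtain a tuple $H$ and a nonempty Zariski open set $\mathcal U$ such that $H(z)=H$ for $z\in\mathcal U$.

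\emph{Step 2: $N(z)\subset W_H$ for $z\in\mathcal U$.} The group $(\C^*)^d$ acts on $W$ by $(t\cdot v)_e=t^ev_e$, and on tuples by multiplication of all the entries. We have $A_j(t)v=A_j(1)(t\cdot v)$ and $t\cdot N(z)=N(t^{-1}z)$. Therefore
\begin{equation}\label{eq:equivariance}
A_j(t)N(z)=H_j(t^{-1}z).
\end{equation}
Let $z\in\mathcal U$ and $v\in N(z)$. For $t$ near $1$ we have $t^{-1}z\in\mathcal U$, so $\sum_et^e\mu_{j,e}v_e\in H_j$. The monomials $t^e$ are linearly independent on every open set. Hence each $\mu_{j,e}v_e$ lies in $H_j$.

\emph{Step 3: counting dimensions.} For generic $z$ consider the map
\[
\Phi:W_H\to\bigoplus_jH_j^{\,n_j+\ell},\qquad \Phi v=(A_j(z_{j,i})v)_{j,i}.
\]
By Step 2 its kernel is $N(z)$. We claim that it is onto. Fix $(j,i)$, and let $z^*$ be obtained from $z$ by replacing $z_{j,i}$ with a generic point. Both $z^*$ and $z_{j,i}^{-1}z^*$ lie in $\mathcal U$, by genericity. The space $N(z^*)$ is contained in $W_H$, and every component of $\Phi$ other than the one with index $(j,i)$ vanishes on it. By \eqref{eq:equivariance}, the remaining component maps it onto $H_j(z_{j,i}^{-1}z^*)=H_j$. This proves the claim, and by \eqref{eq:finitehall},
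\[
\dim N(z)=\dim W_H-\sum_j(n_j+\ell)\dim H_j\leq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Assume \eqref{eq:hall} and let $\eta>0$. For all large $T$, all $q\in\R^d$ and all $H$,
\[
\sum_{e\in\Z^d}h_H(q+e/T)\leq T^d\sum_j(\rho_j+\eta)\dim H_j .
\]
\end{lemma}

\begin{proof}
If all the $H_j$ vanish, then $h_H=0$ by \eqref{eq:elliptic}. Suppose that the inequality fails for sequences $T_\nu\to\infty$, $q_\nu$ and $H^\nu$. Grassmannians are compact, so we may assume that the dimensions of the $H_j^\nu$ are constant and not all zero, and that $H^\nu\to H$.

Let $\pi_\nu(\xi)$ be a point of $q_\nu+T_\nu^{-1}\Z^d$ nearest to $\xi$. The functions $h_{H^\nu}\circ\pi_\nu$ are bounded by $p$ and supported in a common bounded set. The dimension of the kernel of a matrix is upper semicontinuous, so $\limsup_\nu h_{H^\nu}(\pi_\nu(\xi))\leq h_H(\xi)$ for $\xi\notin\partial\Omega$. By Fatou's lemma,
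\[
\sum_j(\rho_j+\eta)\dim H_j\leq\limsup_\nu\int h_{H^\nu}\circ\pi_\nu\leq\int h_H,
\]
which contradicts \eqref{eq:hall}.
\end{proof}

The last lemma is the standard construction of multicoset sampling.

\begin{lemma}\label{lem:sparse}
Let $K\subset\R^d$ be compact with $|K|=0$, and let $T,\eta>0$. There are a neighbourhood $S$ of $K$ and a periodic set $Y$, of density at most $\eta$ and with period a multiple of $T$, such that $\|g\|^2\leq C\sum_{y\in Y}|g(y)|^2$ for all $g\in L^2$ with spectrum in $S$.
\end{lemma}

\begin{proof}
Let $T'$ be a large multiple of $T$, and let $S$ be the union of those closed cubes $(e+[0,1]^d)/T'$, $e\in\Z^d$, that meet $K$. Denote their indices by $e_1,\dots,e_n$. Then $S$ is a neighbourhood of $K$, and $n/T'^d=|S|\leq\eta$ if $T'$ is large. Distinct characters are linearly independent, so there are points $y_1,\dots,y_n$ for which the matrix $(e^{2\pi iy_a\cdot e_b/T'})_{a,b}$ is invertible. By \eqref{eq:parseval}, the set $Y=\{y_1,\dots,y_n\}+T'\Z^d$ has the required property.
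\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euclid}]
We begin with (2). Let $\eta=\eps/3$ and $R=\sum_j r_j$. Take $T$ so large that Lemma \ref{lem:count} applies and $R+1\leq\eta T^d$, and put $n_j=\lceil(\rho_j+\eta)T^d\rceil$. Given points $x_{j,i}\in[0,T)^d$, $1\leq i\leq n_j+R$, and $q\in Q=[0,1/T]^d$, define a linear map on $\bigoplus_{e:\,q+e/T\in\Omega}V(q+e/T)$ by
\[
\mathcal A(q)v=\Big(\sum_ee^{2\pi ix_{j,i}\cdot e/T}\,m_j(q+e/T)\,v_e\Big)_{j,i}.
\]
A nonzero Laurent polynomial is nonzero almost everywhere on the unit torus. Hence, by Lemmas \ref{lem:generic} and \ref{lem:count}, for each $q$ the map $\mathcal A(q)$ is injective for almost every choice of the points. By Fubini's theorem we can fix distinct points $x_{j,i}$ such that $\mathcal A(q)$ is injective for almost every $q$. The sets $X'_j=\{x_{j,i}\}_i+T\Z^d$ have density at most $\rho_j+2\eta$.

Let $Z$ be the set of those $q\in Q$ for which $q+T^{-1}\Z^d$ meets $\partial\Omega$ or $\mathcal A(q)$ is not injective. It has measure zero. Near a point of $Q\setminus Z$ the domain of $\mathcal A(q)$ is constant and $\mathcal A(q)$ is continuous, so $Z$ is compact. Apply Lemma \ref{lem:sparse} to $K=(Z+T^{-1}\Z^d)\cap\overline\Omega$, and put $X_j=X'_j\cup Y$. These sets are periodic and have density at most $\rho_j+\eps$.

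By compactness, $Z$ has a relatively open neighbourhood $Z'\subset Q$ such that $(Z'+T^{-1}\Z^d)\cap\overline\Omega\subset S$. On the compact set $Q\setminus Z'$ the maps $\mathcal A(q)$ are uniformly bounded below. Given $f\in\PW$, write $f=f_1+f_2$, where $\hat f_2$ is the restriction of $\hat f$ to $Z'+T^{-1}\Z^d$. From \eqref{eq:parseval},
\[
\sum_j\sum_{x\in X'_j}|m_j(D)f(x)|^2\geq T^{-d}\int_{Q\setminus Z'}\big|\mathcal A(q)\big(\hat f(q+e/T)\big)_e\big|^2dq\geq c\|f_1\|^2 .
\]
From \eqref{eq:elliptic}, Lemma \ref{lem:sparse} and the Plancherel--P\'olya inequality,
\[
\|f_2\|^2\leq C\sum_j\sum_{y\in Y}|m_j(D)f_2(y)|^2\leq C'\sum_j\sum_{y\in Y}|m_j(D)f(y)|^2+C'\|f_1\|^2 .
\]
These two inequalities prove (2).

For (1) we follow the proof of Landau's theorem given by Nitzan and Olevskii \cite{NO}. Let $P(\xi)$ be the orthogonal projection onto the space whose dimension is $h_H(\xi)$, and let $\PW_H$ consist of the $f\in\PW$ with $P\hat f=\hat f$. For such $f$ the function $m_j(D)f$ takes values in $H_j$. Let $u_{j,a}$ be an orthonormal basis of $H_j$, and define $\varphi_{j,a}\in\PW_H$ by $\hat\varphi_{j,a}=Pm_j^*u_{j,a}$. The sampling inequality says that the translates $\varphi_{j,a}(\cdot-x)$, $x\in X_j$, form a frame of $\PW_H$. Denote them by $g_i$, their centres by $x_i$, and the canonical dual frame by $\tilde g_i$. Then $\|\tilde g_i\|\leq C$ and $0\leq\langle\tilde g_i,g_i\rangle\leq1$.

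The $p$ vectors of $\PW_H$ that represent the components of $f\mapsto f(y)$ have squared norms adding up to $\int\operatorname{tr}P=\int h_H$. Expanding them in the frame gives, for all $y$,
\[
\int h_H=\sum_i\langle\tilde g_i(y),g_i(y)\rangle_{\C^p},\qquad \sum_i|\tilde g_i(y)|^2\leq C .
\]
Integrate the first identity over $B=B(z,R)$. Let $1\leq s\leq R$ and $\tau(s)^2=\sum_{j,a}\int_{|w|\geq s}|\varphi_{j,a}|^2$. An index with $|x_i-z|<R-s$ contributes at most $1+C\tau(s)$. There are $O(sR^{d-1})$ indices with $R-s\leq|x_i-z|\leq R+s$, and each contributes $O(1)$. Every translate of $B$ contains $O(|B|)$ centres, so the remaining indices satisfy $\sum\int_B|g_i|^2\leq C\tau(s)^2|B|$. By the Cauchy--Schwarz inequality they contribute at most $C\tau(s)|B|$ in total. Thus
\[
\int h_H\leq\frac{\#\{i:x_i\in B\}}{|B|}+C\tau(s)+\frac{Cs}{R}.
\]
Letting $R\to\infty$ and then $s\to\infty$ proves (1).
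\end{proof}

\subsection{Some examples}
If every sensor has a single output, each $H_j$ is $0$ or $\C$, and \eqref{eq:hall} becomes
\[
\sum_{j\in I}\rho_j\geq\int_\Omega\Big(\dim V(\xi)-\operatorname{rank}\big(m_j(\xi)|_{V(\xi)}\big)_{j\notin I}\Big)d\xi,\qquad I\subset\{1,\dots,J\}.
\]
These are the necessary conditions of \cite{VB}. In our setting they are therefore sharp.

If the signal is scalar and $r$ filters $m=(m^1,\dots,m^r)$ are sampled at the same points, the critical density is
\[
\sup_{0\neq H\subset\C^r}\frac{|\{\xi\in\Omega:m(\xi)\in H\}|}{\dim H}.
\]
It equals $|\Omega|/r$ whenever no nontrivial linear combination of the filters vanishes on a set of positive measure.

We record the two cases needed below. Write $B_a=\{\xi:|2\pi\xi|<a\}$, and let $\mathrm d$ denote the exterior derivative.

\begin{proposition}\label{prop:model}
Let $a,\eps>0$.
\begin{enumerate}
\item There is a periodic set $X$ of density at most $|B_a|/\binom{d+k}{d}+\eps$ such that every function $F\in L^2$ with spectrum in $B_a$ satisfies
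\[
\|F\|^2\leq C\sum_{x\in X}\sum_{|\alpha|\leq k}|\partial^\alpha F(x)|^2 .
\]
\item There is a periodic set $X$ of density at most $|B_a|/d+\eps$ such that every $1$--form $F\in L^2$ with spectrum in $B_a$ satisfies
\[
\|F\|^2\leq C\sum_{x\in X}|F(x)|^2+C\|\mathrm dF\|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) take $m(\xi)=((2\pi i\xi)^\alpha)_{|\alpha|\leq k}$. A nonzero polynomial vanishes only on a null set, so the preceding example applies.

For (2) take a small $b>0$, and let $\Omega=B_a\setminus\partial B_b$ and $p=d$. On $B_b$ let $V=\C^d$ and let $m$ be the identity. On the rest of $\Omega$ let $V$ be the first coordinate axis and $m(\xi)v=v_1\xi/|\xi|$. A proper subspace $H\subset\C^d$ meets $\R^d$ in a null set, so $\int h_H=|B_b|\dim H$. For $H=\C^d$ we have $\int h_H\leq|B_a|+d|B_b|$. Hence \eqref{eq:hall} holds with $\rho=|B_a|/d+|B_b|$, and Theorem \ref{th:euclid} gives a set $X$ of the required density if $b$ is small.

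Write $F=F'+F''$, where $\hat F''$ vanishes on $B_b$ and is the component of $\hat F$ orthogonal to $\xi$ elsewhere. Then $\|F''\|\leq b^{-1}\|\mathrm dF\|$, and $F'=m(D)f$ for some $f\in\PW$ with $\|f\|=\|F'\|$. Therefore
\[
\|F'\|^2\leq C\sum_{x\in X}|F'(x)|^2\leq C'\sum_{x\in X}|F(x)|^2+C'\|F''\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We place the sets of Proposition \ref{prop:model} in small charts and fill the thin region between the charts with a fine net. The sampling inequality then follows by Beurling's method of weak limits \cite{beurling}, and interpolation is deduced from sampling.

The two versions of the theorem are treated together. In the \emph{jet case} $F=f$ is a function and $r=\binom{d+k}{d}$. In the \emph{gradient case} $F=\mathrm df$ is a closed $1$--form and $r=d$. By the \emph{sample} of $F$ at $x$ we mean its $k$--jet in the first case and its value in the second.

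\subsection{Uniqueness for signals of polynomial growth}
A set is $\delta$--dense if it meets every closed ball of radius $\delta$. We fix $\delta=\delta(d)>0$ so small that an $L^2$ function with spectrum in $B_2$ that vanishes on a $\delta$--dense subset of $\R^d$ is zero. The existence of $\delta$ is classical, see \cite{beurling}.

\begin{lemma}\label{lem:unique}
Let $F$ be a smooth function, or a smooth closed $1$--form, on $\R^d$. Assume that $\int|F|^2(1+|x|)^{-d-1}dx<\infty$ and that the spectrum of $F$ is a compact subset of $B_a$, where $a\leq2$. Let $X$ be the corresponding set of Proposition \ref{prop:model}. If the samples of $F$ vanish on a translate of $X$, or on a $\delta$--dense set, then $F=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be the convolution of $(1+|x|)^{-d-1}$ with a nonnegative, nonzero Schwartz function of compact spectrum. Then $\chi$ has compact spectrum, it is comparable to $(1+|x|)^{-d-1}$, and $|\nabla\chi|\leq C\chi$. For small $t>0$ the product $F_t(x)=\chi(tx)F(x)$ belongs to $L^2$ and has spectrum in $B_a$. Its samples vanish wherever those of $F$ do.

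This gives $F_t=0$ at once for a $\delta$--dense set, and also in the jet case. In the remaining case, Proposition \ref{prop:model} and $\mathrm dF=0$ give
\[
\|F_t\|\leq C\|\mathrm dF_t\|\leq C't\|F_t\|,
\]
so again $F_t=0$ for small $t$. Since $\chi>0$, we conclude that $F=0$.
\end{proof}

\begin{lemma}\label{lem:spectrum}
Let $\Delta_0\geq0$ be the Laplacian of a constant metric $g_0$ on $\R^d$. If $F$ is smooth and
\[
\int|\Delta_0^mF|^2(1+|x|)^{-d-1}dx\leq C(m+1)^2,\qquad m\geq0,
\]
then the spectrum of $F$ is contained in $\{|2\pi\xi|_{g_0}\leq1\}$.
\end{lemma}

\begin{proof}
Let $\hat\varphi$ be smooth and compactly supported outside that set. Then $\Delta_0^{-m}\varphi$ tends to zero exponentially fast in each Schwartz seminorm. Hence $\langle F,\varphi\rangle=\langle\Delta_0^mF,\Delta_0^{-m}\varphi\rangle\to0$.
\end{proof}

\subsection{The sampling sets}
Let $g$ be the metric of $\M$ and fix $0<\eta<1/2$. By Vitali's covering theorem there are finitely many disjoint closed coordinate cubes $Q_i\subset\M$ whose complement has volume less than $\eta$, and in whose coordinates $(1+\eta)^{-2}I\leq g\leq(1+\eta)^2I$. Choose closed cubes $Q'_i$ in their interiors so that the open set $U=\M\setminus\bigcup Q'_i$ has volume less than $2\eta$.

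Let $X$ be given by Proposition \ref{prop:model}, with $a=1+2\eta$ and density at most $|B_a|/r+\eta$. Let $A_L$ be the union of the sets $Q_i\cap L^{-1}X$, each taken in its own chart. Let $N_L$ be a maximal subset of $U$ whose points are at distance at least $\delta/L$ from each other and from $A_L$. We define
\[
X_L=A_L\cup N_L .
\]
For large $L$ the mutual distances in $X_L$ are at least $c/L$, and every point of $U$ is within $\delta/L$ of $X_L$. Comparing volumes gives $\#N_L\leq C(d)\,\eta L^d$ for large $L$. Weyl's law states that $\dim E_L\sim|B_1|\vol(\M)L^d$. Therefore
\begin{equation}\label{eq:cardinality}
\limsup_{L\to\infty}\frac{r\,\#X_L}{\dim E_L}\leq1+C(\M,r)\,\eta .
\end{equation}

\begin{proposition}\label{prop:sampling}
For large $L$ the sets $X_L$ satisfy part (1) of Theorem \ref{th:main}, both in the jet case and in the gradient case.
\end{proposition}

\begin{proof}
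In this proof all norms, distances, volumes and Hodge Laplacians refer to the metric $L^2g$. Write $S_xF$ for the sample of $F$ at $x$. The claim becomes
\[
C^{-1}\|F\|^2\leq\sum_{x\in X_L}|S_xF|^2\leq C\|F\|^2 .
\]
Since $\mathrm d$ commutes with $\Delta$, in both cases $F$ is a combination of eigenforms with eigenvalues in $[0,1]$. Thus
\begin{equation}\label{eq:bernstein}
\|\Delta^mF\|\leq\|F\|,\qquad m\geq0.
\end{equation}
The manifolds $(\M,L^2g)$, $L\geq1$, have uniformly bounded geometry, and their balls of radius $R$ have volume at most $CR^d$. Interior elliptic estimates and the Sobolev inequality give
\[
|S_xF|^2\leq C\sum_{m\leq m_0}\int_{B(x,1)}|\Delta^mF|^2
\]
for some $m_0=m_0(d,k)$. The balls centred at the points of $X_L$ have bounded overlap, so the upper bound follows from \eqref{eq:bernstein}.

Suppose that the lower bound fails. Then along a sequence $L\to\infty$ there are $F_L$ with $\|F_L\|=1$ and $\sum_{x\in X_L}|S_xF_L|^2\leq\sigma_L$, where $0<\sigma_L\to0$. Put $w_y(x)=(1+\operatorname{dist}(x,y))^{-d-1}$ and
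\begin{align*}
\alpha_L(y)&=\int_{B(y,1)}|F_L|^2,\\
\beta_L(y)&=\sum_{m\geq0}\frac1{(m+1)^2}\int_\M w_y|\Delta^mF_L|^2+\frac1{\sigma_L}\sum_{x\in X_L}w_y(x)|S_xF_L|^2 .
\end{align*}
We have $\int\alpha_L\geq c$. Since $\int w_y(x)\,dy\leq C$, we also have $\int\beta_L\leq C$ by \eqref{eq:bernstein}. Hence there are points $y_L$ with $\alpha_L(y_L)>0$ and $\beta_L(y_L)\leq C'\alpha_L(y_L)$. Multiply $F_L$ by a constant so that $\alpha_L(y_L)=1$, and pass to a subsequence along which $y_L$ converges to a point $y\in\M$.

If $y$ lies in the interior of some $Q_i$, we use the chart of $Q_i$. Otherwise $y\in U$, and we use $g$--normal coordinates at $y$. In either case we change coordinates by $x\mapsto L(x-y_L)$. The metrics $L^2g$ then converge smoothly on compact subsets of $\R^d$ to the constant metric $g_0=g(y)$.

The bound on $\beta_L(y_L)$ shows that each $\Delta^mF_L$ is bounded in $L^2$ on compact sets. By elliptic regularity, a subsequence of $F_L$ converges smoothly on compact sets to a limit $F$, which is closed in the gradient case. The normalization $\alpha_L(y_L)=1$ gives $F\neq0$. By Fatou's lemma, $F$ satisfies the hypothesis of Lemma \ref{lem:spectrum}. Its spectrum is therefore contained in $\overline{B_{1+\eta}}\subset B_a$.

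The bound on $\beta_L(y_L)$ also shows that $S_xF_L\to0$, uniformly over the points $x\in X_L$ at bounded distance from $y_L$. If $y$ is interior to $Q_i$, then in the new coordinates $X_L$ contains the part of $X-Ly_L$ that lies in any given compact set, once $L$ is large. As $X$ is periodic, these translates converge along a subsequence to a translate of $X$, on which the samples of $F$ vanish. Otherwise $y\in U$, and the samples of $F$ vanish on a $\delta$--dense set. In both cases Lemma \ref{lem:unique} gives $F=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $0<\eps'<\eps$. By \eqref{eq:cardinality} and Proposition \ref{prop:sampling}, if $\eta$ is small then the sets $X_L$ satisfy (1), and $r\,\#X_L\leq(1+\eps')\dim E_L$ for large $L$. To find $Y_L$ we use the following form of the restricted invertibility theorem of Bourgain and Tzafriri.

\begin{theorem}\cite{SS}\label{th:ri}
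Let $v_1,\dots,v_n\in\R^N$ satisfy $\sum_iv_iv_i^{T}=I$, and let $0<\theta<1$. There is a set $\Sigma\subset\{1,\dots,n\}$ with $\#\Sigma\geq\lfloor\theta^2N\rfloor$ such that, for all real numbers $c_i$,
\[
\Big|\sum_{i\in\Sigma}c_iv_i\Big|^2\geq(1-\theta)^2\,\frac Nn\sum_{i\in\Sigma}c_i^2 .
\]
\end{theorem}

Let $\mathcal E$ be $E_L$ in the jet case and $\mathrm dE_L$ in the gradient case, and let $N=\dim\mathcal E\geq\dim E_L-1$. Give $\mathcal E$ the Euclidean norm whose square is $\sum_{x\in X_L}|S_xF|^2$. By Proposition \ref{prop:sampling}, this norm is equivalent to the $L^2$ norm of $(\M,L^2g)$, uniformly in $L$.

Choose orthonormal coordinates for each sample. They are $n=r\,\#X_L$ linear functionals on $\mathcal E$, and $N\leq n\leq(1+2\eps')N$ for large $L$. The vectors $v_i\in\mathcal E$ that represent them satisfy the hypothesis of Theorem \ref{th:ri}. For the resulting set $\Sigma$, the Gram matrix of $(v_i)_{i\in\Sigma}$ is bounded below by $(1-\theta)^2/3$. Thus any values $(a_i)_{i\in\Sigma}$ of these functionals are attained by an element of $\mathcal E$ whose squared norm is at most $3(1-\theta)^{-2}\sum a_i^2$.

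Let $Y_L$ consist of those points of $X_L$ all of whose $r$ coordinates belong to $\Sigma$. Returning to the metric $g$, we see that $Y_L$ satisfies (2). Each index outside $\Sigma$ excludes at most one point, so
\[
\#Y_L\geq\frac nr-(n-\#\Sigma)\geq\frac Nr-(2\eps'+1-\theta^2)N-1 .
\]
If $\eps'$ is small and $\theta$ is close to $1$, this is at least $(1-\eps)\dim E_L/r$ for large $L$. \qed

\begin{remark}
The truncated Green function $G_L(x,y)=\sum_{0<\lambda_i\leq L^2}\psi_i(x)\psi_i(y)/\lambda_i$, where the $\psi_i$ are orthonormal eigenfunctions, is the reproducing kernel for the norm $\|\nabla f\|_2$ on the functions of mean zero in $E_L$. By duality, the gradient case of (2) is a lower bound for the energy of dipoles:
\[
\sum_{x,y\in Y_L}\nabla_x\nabla_yG_L(x,y)(v_x,v_y)\geq cL^d\sum_{x\in Y_L}|v_x|^2,\qquad v_x\in T_x\M .
\]
\end{remark}

\begin{remark}
The gradient case of (1) says that the map taking a configuration $(x_i)$ to the functional $f\mapsto\sum_if(x_i)$, on the functions of mean zero in $E_L$, has a uniformly surjective differential at $X_L$. For polynomials of degree $t$ on $\mathbb S^2$ this happens with $(\frac12+\eps)t^2$ points, which is the size conjectured by Hardin and Sloane \cite{HS} for spherical $t$--designs. The sets $X_L$ need not be designs, and Theorem \ref{th:main} does not prove that conjecture.
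\end{remark}

\end{document}
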